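\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pCl}{{}_p\mathrm{Cl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cd}{cd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Minus class groups up to isomorphism]
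{Determining minus class groups as Galois modules up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greither and Kataoka found a necessary condition, called admissibility, for a Galois module to be the minus class group of a CM extension. For certain Galois groups they showed that it is sufficient up to an equivalence relation. We prove that, on $p$-parts, it is sufficient up to isomorphism for all finite $p$-groups and for the dihedral groups of order $2p^n$. For arbitrary Galois groups we determine which modules occur in $p$-extensions of a given CM-field, under a hypothesis on roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. Let $L$ be a CM-field that is Galois over a totally real field $K$, with complex conjugation $j$. The $p$-part $\pCl_L^-$ of the minus class group is a finite module over $\Zp[\Gal(L/K)]/(1+j)$. If $\Gal(L/K)=\Gamma\times\{1,j\}$, this ring is $\Zp[\Gamma]$. We ask which finite $\Zp[\Gamma]$-modules arise in this way.

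\subsection{Review of earlier work}

When $\Gamma$ is a $p$-group, the same question for class groups of totally real fields has a simple answer: all modules occur. This follows from Ozaki's theorem on class field towers \cite{Oz} in the version of \cite{HMR}; see \cite[Remark 2.14]{GK2}. Kataoka and Ozaki \cite{KO} deduced a similar result for unit groups. These constructions rely on a large supply of units, which the minus part lacks.

In fact minus class groups are far from arbitrary. Greither and Kataoka \cite{GK1} introduced an equivalence relation under which cohomologically trivial modules become zero. Building on \cite{AK}, they showed that $\pCl_L^-$ is \emph{admissible} if $\mu_p\not\subset L$: its class is a sum of explicit terms attached to decomposition and inertia groups (Definition \ref{defn:adm}). Conversely, they found a minus class group in every admissible class when $\Gamma$ is abelian of odd order \cite[Theorem 1.2]{GK2}, and when $\Gamma=C_p\rtimes C_r$ with faithful action \cite[Theorem 1.2]{GK3}.

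An equivalence class contains infinitely many modules, and it forgets what is governed by $L$-values, including the order of the class group. So these results do not tell us whether a given admissible module occurs.

\subsection{Aim of this paper}

Our main result removes the equivalence relation.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite $p$-group or a dihedral group of order $2p^n$. For a finite $\Zp[\Gamma]$-module $M$, the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is admissible.
\item[(b)] There is a Galois CM extension $L/K$ with group $\Gamma\times\{1,j\}$ such that $\mu_p\not\subset L$ and $\pCl_L^-\simeq M$ as $\Zp[\Gamma]$-modules.
\end{itemize}
\end{thm}

Let us call $M$ \emph{realizable} if (b) holds.

\begin{cor}\label{cor:main}
The following hold.
\begin{itemize}
\item[(1)] For $\Gamma$ as above, every finite cohomologically trivial $\Zp[\Gamma]$-module is realizable.
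\item[(2)] Every finite $\Zp[C_p]$-module is realizable.
\item[(3)] For $\Gamma$ dihedral of order $2p$, a finite module $M$ is realizable if and only if $\hat H^0(C_p,M)\simeq H^1(C_p,M)$ as $\Gamma/C_p$-modules.
\end{itemize}
\end{cor}

\subsection{Realizability over a fixed base field}

In Theorem \ref{thm:main} the field $K$ depends on $M$. We deduce it from Theorem \ref{thm:fixed}, in which $K$ is fixed and the Galois group is arbitrary. Given a Galois CM extension $L_0/K$ such that $L_0\cap K(\mu_p)$ is totally real, that theorem describes exactly the minus class groups of the $p$-extensions $L/L_0$ with prescribed group $\Gal(L/K)$ and prescribed local behavior. Here is its simplest case, which applies in particular to $K=\Q$.

\begin{thm}\label{thm:ct}
Let $k/K$ be a quadratic CM extension with $k\not\subset K(\mu_p)$, and let $\Gamma$ be a nontrivial finite $p$-group. Let $M$ be a finite cohomologically trivial $\Zp[\Gamma]$-module with coinvariants $M_\Gamma\simeq\pCl_k^-$. Then there are infinitely many $\Gamma$-extensions $L^+/K$ such that $L=kL^+$ satisfies $\pCl_L^-\simeq M$.
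\end{thm}

As another consequence, the restriction on class numbers in \cite[Theorem 1.1]{GK2} is sharp, as the numerical examples there suggested (Corollary \ref{cor:sharp}).

We do not prove Theorem \ref{thm:main} for other groups, such as $C_p\rtimes C_r$ with $r>2$. Theorem \ref{thm:fixed} handles the largest normal $p$-subgroup of $\Gamma$, but we can construct the required base extensions only when the quotient has order at most $2$.

\subsection{Method of proof}

Realizing $M$ amounts to solving an embedding problem for $M\rtimes\Gal(L/K)$. Neukirch's theorem \cite{Ne} solves such problems with local conditions, but it introduces ramification inside $M$. In \S\ref{sec:emb} we show that one may ramify only at primes whose Frobenius is $j$ and whose norm is $1$ modulo $p$. These are invisible in the minus part. Primes of this kind are used for other purposes in \cite{MR,KN}.

We construct a family of homomorphisms indexed by $\{0,1\}^n$. The unwanted ramification is a polynomial function on this cube. The Chebotarev density theorem lets us prescribe its leading coefficients, and these alone force it to have a zero. The idea of controlling only top-order differences on a cube of twists is due to Smith \cite{Sm}, and the groups we use are modeled on the cube groups of \cite{HK}. The lifting steps follow Scholz, Reichardt, Shafarevich and Neukirch \cite[Chapter IX]{NSW}.

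Theorem \ref{thm:fixed} is proved in \S\ref{sec:fixed}. In \S\ref{sec:main} we apply it first to build the base field, and then once more to obtain $M$.

\section{Algebraic preliminaries}\label{sec:alg}

Let $G$ be a finite group with a central element $j$ of order $2$, and put $R=\Zp[G]/(1+j)$. Modules are finitely generated left modules, and a lattice is a $\Zp$-free module.

\subsection{Admissibility}

For an $R$-module $M$, let $\Omega M$ be the kernel of a surjection from a projective module onto $M$. This lattice is well defined up to projective direct summands. We write $\sim$ for isomorphism up to such summands.

\begin{defn}\label{defn:adm}
For subgroups $I\lhd D\subset G$ and a generator $\varphi$ of $D/I$, put
\[
A_{I,\varphi}=R\otimes_{\Zp[D]}\Zp[D/I]/(1-\varphi^{-1}+\#I).
\]
A finite $R$-module $M$ is \emph{admissible} if $\Omega M\sim\bigoplus_i\Omega^2A_{I_i,\varphi_i}$ for a finite, possibly empty, family in which each $(D_i,I_i)$ is the Galois group and inertia group of an extension of $\ell$-adic fields for some $\ell$.
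\end{defn}

By \cite[Propositions 2.3 and 2.6]{GK3}, this restates \cite[Definition 3.10]{GK3}. The terms with $j\in D_i$ or $p\nmid\#I_i$ may be omitted \cite[Lemma 3.12]{GK3}. The implication (b) $\Rightarrow$ (a) of Theorem \ref{thm:main} is \cite[Lemma 3.1(2) and Proposition 3.11]{GK3}.

\begin{lem}\label{lem:approx}
Let $W$ be an $R$-lattice and $\Delta$ a subgroup of $G$.
\begin{itemize}
\item[(1)] If $Z$ has projective dimension at most one, then $\Ext^1_R(W,Z)=0$.
\item[(2)] If $\Omega M\sim\Omega W$, there is a homomorphism $\iota:W\to M$ such that $H_1(\Delta,W)\to H_1(\Delta,M)$ is bijective and $W_\Delta\to M_\Delta$ is injective on the torsion subgroup.
\end{itemize}
\end{lem}

\begin{proof}
Since $W$ is a lattice, $\Ext^i_R(W,R)=0$ for $i>0$. This gives (1).

For (2), after adding projective summands we have exact sequences $0\to Y\to P_1\to W\to0$ and $0\to Y\to P_2\to M\to0$ with $P_1,P_2$ projective. By (1), the map $Y\to P_2$ extends to $P_1$. The induced map $\iota:W\to M$ commutes with the connecting maps, so it is bijective on Tate cohomology. Finally, $H_1=\hat H^{-2}$, and $\hat H^{-1}(\Delta,W)$ is the torsion subgroup of $W_\Delta$.
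\end{proof}

\subsection{Modules of cocycles}

Let $\cD$ be a topologically finitely generated profinite group with a homomorphism $\psi:\cD\to G$, whose image we call $D$. Writing $\fa$ with a subscript for augmentation ideals, put
\[
W(\cD)=R\otimes_{\Zp[[\cD]]}\fa_{\cD},\qquad \partial x=1\otimes(x-1)\quad(x\in\cD).
\]
Composition with $\partial$ identifies $\Hom_R(W(\cD),A)$ with the group $Z^1(\cD,A)$ of continuous cocycles. There is an exact sequence
\begin{equation}\label{eq:crowell}
0\to R\otimes_{\Zp[D]}(\ker\psi)^{\rm ab}(p)\to W(\cD)\to R\otimes_{\Zp[D]}\fa_D\to0,
\end{equation}
where $(p)$ denotes the maximal pro-$p$ quotient and the first map is induced by $\partial$. This is Gruenberg's translation functor; see \cite[\S V.6]{NSW} or \cite{RW}.

\begin{lem}\label{lem:W}
Let $\psi$ be a homomorphism from the absolute Galois group $\cG$ of an $\ell$-adic field to $G$. Let $D$ and $I$ be the images of $\cG$ and of its inertia subgroup $\cI$, and let $\varphi\in D/I$ be the Frobenius. Then $W(\cG/(\cI\cap\ker\psi))$ is a lattice representing $\Omega A_{I,\varphi}$.
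\end{lem}

\begin{proof}
Consider
\[
\Lambda=\{(x,y)\in\fa_D\oplus\Zp[D/I] : \ol x=(1-\varphi^{-1})y\}.
\]
By \cite[Lemma 3.5]{AK} and \cite[proof of Theorem 3.4]{GK3}, $\Lambda$ embeds into $\Zp[D]$ with cokernel $\Zp[D/I]/(1-\varphi^{-1}+\#I)$. The group $\cG/(\cI\cap\ker\psi)$ is $D\times_{D/I}\hat\Z$. The rule $(d,n)\mapsto(d-1,\varphi+\dots+\varphi^n)$ for integers $n\ge0$ extends to a continuous cocycle with values in $\Lambda$. Now $\Lambda$ is an extension of $\fa_D$ by the module generated by the norm element of $D/I$. Comparing with \eqref{eq:crowell}, we see that the cocycle identifies our module with $R\otimes_{\Zp[D]}\Lambda$.
\end{proof}

\section{Embedding problems}\label{sec:emb}

\subsection{Setting and statement}\label{ss:setting}

Let $K$ be a totally real number field with absolute Galois group $\cG_K$, and fix a complex conjugation $c\in\cG_K$. Primes are always finite. For a prime $v$, let $\cI_v\subset\cG_v$ be the inertia group and the absolute Galois group of $K_v$, embedded in $\cG_K$. We write $\sigma_v$ for a lift of the Frobenius and $\tau_v$ for a lift of a generator of tame inertia.

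Let $\Delta$ be a normal $p$-subgroup of $G$, and put $\ol G=G/\Delta$ and $\ol R=R_\Delta$. We fix a surjection $\ol\phi:\cG_K\to\ol G$ that cuts out a CM-field $L_0$ with complex conjugation $j$. We assume:
\begin{itemize}
\item[(H)] Some element of $\cG_{L_0}$ acts on $\mu_p$ by inversion. Equivalently, $L_0\cap K(\mu_p)$ is totally real.
\end{itemize}

A prime $q$ of $K$ is \emph{auxiliary} if it is unramified in $L_0$ with Frobenius $j$, and $Nq\equiv1\pmod p$. If $\cG_q$ acts on a finite $R$-module $A$ through a lift of $\ol\phi$, then
\begin{equation}\label{eq:aux}
H^0(K_q,A)=H^1(K_q,A)=0.
\end{equation}
Indeed, we may assume that $A$ is simple. Then $\sigma_q$ acts by $-1$ on both $A$ and $\Hom(A,\mu_p)$, and we apply local duality and the Euler characteristic formula.

Fix a power $Q>1$ of $p$. A \emph{cover} is a finite group $E$ with a surjection onto $\ol G$ whose kernel has exponent dividing $Q$. A \emph{lift} is a homomorphism from $\cG_K$ or $\cG_v$ to $E$ that induces $\ol\phi$. Two lifts are \emph{conjugate} if they are conjugate under $\ker(E\to\ol G)$.

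A lift $\rho$ is \emph{Scholz at $q$} if $q$ is auxiliary, $Nq\equiv1\pmod Q$, and $\rho(\sigma_q)^2=1$ for some choice of $\sigma_q$. It is \emph{Scholz outside $S$} if it is unramified or Scholz at each prime outside $S$.

\begin{thm}\label{thm:emb}
Let $M$ be a finite $R$-module, put $E=M\rtimes G$ and $\ol E=M_\Delta\rtimes\ol G$, and let $Q$ be so large that $E$ is a cover. Let $\ol\rho:\cG_K\to\ol E$ be a surjective lift, unramified outside a finite set $S$ that contains the $p$-adic primes. For $v\in S$, let $\rho_v:\cG_v\to E$ lift $\ol\rho|_{\cG_v}$. Then $\ol\rho$ lifts to a homomorphism $\rho:\cG_K\to E$ such that
\begin{itemize}
\item[(i)] $\rho|_{\cG_v}$ is conjugate to $\rho_v$ for all $v\in S$;
\item[(ii)] $\rho$ is Scholz outside $S$;
\item[(iii)] the induced homomorphism $\cG_K\to G$ is surjective.
\end{itemize}
\end{thm}

The proof occupies the rest of this section.

\subsection{Cocycles with prescribed ramification}

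Call a finite Galois extension $F/K$ \emph{good} if it is a $p$-extension of $L_0$. Raising the element in (H) to a large power of $p$, we find $\epsilon\in\cG_F$ acting on $\mu_Q$ by inversion. In particular, $\mu_p\not\subset F$.

Let $F$ be good, let $N$ be a finite $\Gal(F/K)$-module killed by $Q$, and put $N'=\Hom(N,\mu_Q)$. Let $\Sigma$ be a finite set containing the $p$-adic primes and the primes ramified in $F$. We write $H^1_\Sigma$ for the classes in $H^1(K,-)$ that are unramified outside $\Sigma$. We use Poitou--Tate duality \cite[\S VIII.6]{NSW} in the following form; real places play no role as $p$ is odd.
\begin{itemize}
\item[(PT)] Given subgroups $\mathcal L_v\subset H^1(K_v,N)$, the image of $H^1_\Sigma(N)$ in $\bigoplus_{v\in\Sigma}H^1(K_v,N)/\mathcal L_v$ is the exact annihilator of the group of $\eta\in H^1_\Sigma(N')$ with $\eta_v\in\mathcal L_v^\perp$ for all $v\in\Sigma$.
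\end{itemize}

\begin{lem}\label{lem:res}
The restriction $H^1(K,N')\to\Hom(\cG_{F(\mu_Q)},N')$ is injective. A nonzero class in $H^1(K,N')$ is locally nonzero at infinitely many primes that split completely in $F(\mu_Q)$. The map $H^2(K,N)\to\prod_vH^2(K_v,N)$ is injective.
\end{lem}

\begin{proof}
The element $\epsilon$ is central in $\Gal(F(\mu_Q)/K)$ and acts on $N'$ by $-1$, so this group has no cohomology with values in $N'$. This gives the first claim. The second follows by Chebotarev's theorem. The third follows from the second, since the kernel in question is dual to the group of everywhere locally trivial classes in $H^1(K,N')$.
\end{proof}

\begin{lem}\label{lem:one}
Suppose that $x$ generates $N$ as a Galois module, and that $g\in\cG_K$ fixes $x$ and $\mu_Q$ pointwise. Let $y_v\in H^1(K_v,N)$ be given for $v\in\Sigma$. Then there are a prime $q\notin\Sigma$ and a class $\xi\in H^1_{\Sigma\cup\{q\}}(N)$ with localizations $y_v$ such that, for suitable choices of $\cG_q\subset\cG_K$ and $\tau_q$, the element $\sigma_q$ acts as $g$ on $F(\mu_Q)$ and $\xi(\tau_q)=x$.
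\end{lem}

\begin{proof}
Identify $\mu_Q$ with $\frac1Q\Z/\Z$ as a group, and put $H=H^1_\Sigma(N')$. For $\gamma\in\cG_K$ fixing $x$ and $\mu_Q$, the formula $\lambda_\gamma(\eta)=\eta(\gamma)(x)$ is independent of the cocycle representing $\eta$, and it defines a character of the finite group $H$. For $h\in\cG_{F(\mu_Q)}$ we have $\lambda_{h\gamma}=\lambda_h+\lambda_\gamma$.

If $\eta$ is killed by all these $\lambda_h$, then the submodule $\eta(\cG_{F(\mu_Q)})$ of $N'$ annihilates $x$, hence all of $N$. So $\eta=0$ by Lemma \ref{lem:res}. Thus the $\lambda_h$ exhaust the characters of $H$, and we can choose $h$ with
\[
\lambda_{hg}(\eta)=-\sum_{v\in\Sigma}\langle\eta,y_v\rangle_v\qquad(\eta\in H).
\]

Choose $q\notin\Sigma$ with Frobenius $hg$ in a finite extension of $F(\mu_Q)$, Galois over $K$, through which cocycles representing $H$ factor. By local duality there is a homomorphism $\kappa:\cG_q\to\Z/Q\Z$ whose pairing with an unramified class in $H^1(K_q,\mu_Q)$ is the value of that class at $\sigma_q$. It is surjective on $\cI_q$, so we may assume $\kappa(\tau_q)=1$. The cocycle $\kappa x$ satisfies $\langle\eta,\kappa x\rangle_q=\lambda_{hg}(\eta)$ for $\eta\in H$. Now apply (PT) to $\Sigma\cup\{q\}$, with $\mathcal L_v=0$ for $v\in\Sigma$ and $\mathcal L_q$ the unramified classes.
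\end{proof}

This lemma gives no control over $\xi(\sigma_q)$. We remedy this with two primes, by a pigeonhole device known from \cite{Ne,KLR}.

\begin{lem}\label{lem:two}
Let $\rho:\cG_K\to E$ be a lift to a cover, unramified outside a finite set $\Sigma$ containing the $p$-adic primes. Let $x\in\ker(E\to\ol G)$ commute with $\rho(c)$, and suppose that its $\rho(\cG_K)$-conjugates generate an abelian group $N$. Given $y_v\in H^1(K_v,N)$ for $v\in\Sigma$, there is a cocycle $\xi:\cG_K\to N$ with local classes $y_v$ such that $\xi(c)=0$, $\xi(\ker\rho)=N$, and the lift $\xi\rho$ is Scholz outside $\Sigma$.
\end{lem}

\begin{proof}
Let $F$ be the good field cut out by $\rho$, and write $a^+=\frac12(1+c)a$ for $a\in N$. We construct distinct primes $q_1,q_2,\dots$ and cocycles $\xi_1,\xi_2,\dots$ as follows, abbreviating $\sigma_n=\sigma_{q_n}$, $\tau_n=\tau_{q_n}$ and $s_n=\xi_n(\sigma_n)^+$.
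\begin{itemize}
\item $\sigma_n$ acts as $\epsilon c$ on $F(\mu_Q)$.
\item $\xi_n$ is unramified outside $\Sigma\cup\{q_n\}$, has local classes $y_v/2$ on $\Sigma$, and satisfies $\xi_n(\tau_n)=x$.
\item $\xi_n(\sigma_i)^+=\xi_i(\sigma_n)^+=-s_i$ for $i<n$.
\end{itemize}
Suppose this is done for indices less than $n$. The map $(\xi_i)_{i<n}:\cG_{F(\mu_Q)}\to N^{n-1}$ is surjective, since its image is a Galois submodule containing the images of the $\tau_i$. So there is $g\in\cG_{F(\mu_Q)}\epsilon c$ with $\xi_i(g)=-s_i$ for all $i<n$. Apply Lemma \ref{lem:one} to this $g$, to the good field cut out by $\rho$ and the $\xi_i$, and to the set $\Sigma\cup\{q_1,\dots,q_{n-1}\}$. At $q_i$ we prescribe the unramified class with $\sigma_i\mapsto-s_i$. This gives $q_n$ and $\xi_n$, because $\xi_n(\sigma_i)^+$ depends only on the local class.

Since $N$ is finite, $s_i=s_n$ for some $i<n$. Put $\xi=\xi_i+\xi_n$, modified by a coboundary so that $\xi(c)=0$. For $\sigma\in\{\sigma_i,\sigma_n\}$ we have $\xi(\sigma)^+=0$ and $\rho(\sigma)=\rho(c)$, so $(\xi\rho)(\sigma)^2=1$. Finally, $\xi(\ker\rho)$ is a submodule containing $\xi(\tau_n)=x$.
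\end{proof}

\subsection{Lifting}

Let $S$ be a finite set containing the $p$-adic primes and the primes ramified in $L_0$. Let $T$ be a finite set of primes, disjoint from $S$, such that
\begin{equation}\label{eq:T}
H^1_S(N')\to\bigoplus_{v\in T}H^1(K_v,N')\ \text{ is injective}
\end{equation}
for every simple $\F_p[\ol G]$-module $N$.

Consider a surjection of covers $E_1\to E_2$ whose kernel $N$ is a minimal normal subgroup. Then $N$ is a simple $\F_p[\ol G]$-module, so $j$ acts on it by $\pm1$.

\begin{lem}\label{lem:lift}
Let $\rho_2:\cG_K\to E_2$ be a lift that is Scholz outside $S\cup T$, and let $\rho_v:\cG_v\to E_1$ lift $\rho_2|_{\cG_v}$ for $v\in S\cup T$. Then $\rho_2$ lifts to $\rho_1:\cG_K\to E_1$ that is Scholz outside $S\cup T$ and is $N$-conjugate to $\rho_v$ at all $v\in S$. If $j$ acts trivially on $N$, we can also make it $N$-conjugate to $\rho_v$ at all $v\in T$.
\end{lem}

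\begin{proof}
We first choose local lifts $\rho_v$ for $v\notin S\cup T$. If $\rho_2$ is unramified at $v$, take $\rho_v$ unramified. Otherwise $\rho_2(\sigma_v)$ is an involution commuting with $\rho_2(\tau_v)$. As $\#N$ is odd, these lift to an involution and an element commuting with it. Since $Nv\equiv1\pmod Q$, this defines a lift that is Scholz at $v$.

By Lemma \ref{lem:res}, the obstruction in $H^2(K,N)$ vanishes, so $\rho_2$ has a lift $\rho$ to $E_1$. Let $\Sigma\supset S\cup T$ be finite and contain the primes where $\rho$ ramifies. For $v\in\Sigma$, write $\rho_v=y_v\rho|_{\cG_v}$ with a cocycle $y_v$. If $j$ acts trivially on $N$, apply Lemma \ref{lem:two} with any nonzero $x\in N$.

Suppose that $j$ acts by $-1$. By (PT) and \eqref{eq:T}, some $\xi\in H^1_\Sigma(N)$ has local class $y_v$ for $v\in S$, and local class $y_v$ modulo unramified classes for $v\in\Sigma\setminus(S\cup T)$. Outside $S\cup T$, the lift $\xi\rho$ is unramified wherever $\rho_2$ is. At the remaining primes outside $S\cup T$ it is conjugate to $\rho_v$ by \eqref{eq:aux}.
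\end{proof}

\subsection{Proof of Theorem \ref{thm:emb}}

After conjugating, we may assume $\ol\rho(c)=j$. For each $g\in\Delta$, add to $S$ a prime $v$ at which $\ol\rho$ is trivial, and let $\rho_v$ be unramified with $\rho_v(\sigma_v)=g$. Then (i) implies (iii), because a proper subgroup of $\Delta$ cannot meet all its conjugacy classes. By Lemma \ref{lem:res}, we can choose $T$ satisfying \eqref{eq:T} such that $\ol\rho(\cG_v)=1$ and $Nv\equiv1\pmod Q$ for $v\in T$.

\medskip\noindent\emph{Step 1. The cube.}
Let $\fa$ be the augmentation ideal of $\Zp[\Delta]$, and choose $d$ with $\fa^{d+1}M=0$. Put $B_b=\bigoplus_{v\in T}\fa^bM$ for $b\ge1$. A \emph{word} of length $b$ is a tuple $(v;\gamma_1,\dots,\gamma_b;a)\in T\times\Delta^b\times M$. Its \emph{value} is $(\gamma_1-1)\cdots(\gamma_b-1)a$, regarded as an element of the $v$-component of $B_b$. These values generate $B_b$.

Let $m$ be the integer attached to $B_1\supset B_2\supset\cdots$ by Proposition \ref{prop:zero}. For a suitable $n$, partition $\{1,\dots,n\}$ into intervals, called \emph{blocks}, by taking $m$ blocks of size $b$ for each word of length $b$, where $1\le b\le d$. Label the elements of a block, in increasing order, by the entries $\gamma_1,\dots,\gamma_b$ of its word. Let $g_i\in\Delta$ be the label of $i$, and let $w_u$ be the value of the word of a block $u$.

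Every function $\{0,1\}^n\to M$ is uniquely of the form $\sum_ua_ut^u$, where $u$ runs over the subsets of $\{1,\dots,n\}$ and $t^u=\prod_{i\in u}t_i$. Put
\[
\wtil M=\bigoplus_u\fa^{\#u}M\,t^u,\qquad
\wtil Z=\bigoplus_u\fa^{\#u+1}M\,t^u,\qquad
M^\circ=\wtil M/\wtil Z.
\]
Let $\wtil G$ be the group of functions $\{0,1\}^n\to G$ generated by the constants and by the functions $x_i:t\mapsto g_i^{t_i}$. It acts pointwise on functions to $M$, and
\begin{equation}\label{eq:xi}
(x_i-1)(at^u)=(g_i-1)a\,t^{u\cup\{i\}}.
\end{equation}
Hence it preserves $\wtil M$ and $\wtil Z$. Let $G^\circ$ be its image in $\ol G\times\Aut(M^\circ)$. We obtain covers
\[
\wtil E=\wtil M\rtimes\wtil G\ \longrightarrow\ M^\circ\rtimes\wtil G\ \longrightarrow\ E^\circ=M^\circ\rtimes G^\circ.
\]
The constants form a copy of $E$ in $\wtil E$, whose image in $E^\circ$ is a copy of $\ol E$. Taking constant terms gives a retraction $E^\circ\to\ol E$. Evaluation at any $t$ is a homomorphism $\wtil E\to E$ compatible with the maps to $\ol E$.

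Let $M_i^\circ\subset M^\circ$ be the submodule given by the sets $u\ni i$. By \eqref{eq:xi}, $x_i$ acts trivially on $M_i^\circ$ and on $M^\circ/M_i^\circ$. The pairs $(a,g)$, where $a\in M_i^\circ$ and $g\in\ker(G^\circ\to\ol G)$ has these two properties, form an abelian normal subgroup of $E^\circ$. Thus the conjugates of $x_i$ in $E^\circ$ commute with each other.

\medskip\noindent\emph{Step 2. The leading coefficients.}
We construct homomorphisms $\rho^{(i)}:\cG_K\to E^\circ$ for $0\le i\le n$ with the following properties.
\begin{itemize}
\item[(a)] $\rho^{(i)}$ lifts $\ol\rho$, sends $c$ to $j$, and is Scholz outside $S\cup T$.
\item[(b)] Its image contains $\ol E$ and $x_1,\dots,x_i$.
\item[(c)] It agrees with $\ol\rho$ on $\cG_v$ for $v\in S$.
\item[(d)] For $v\in T$, it maps $\cG_v$ into $M^\circ$, and it sends $\tau_v$ to $\sum w_ut^u$, summed over the blocks $u\subset\{1,\dots,i\}$ whose word begins with $v$.
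\end{itemize}
Along the way we may conjugate the embeddings $\cG_v\subset\cG_K$ by elements of $\ker\ol\rho$. This does not affect the assertion of the theorem.

Take $\rho^{(0)}=\ol\rho$. Given $\rho^{(i-1)}$, let $N$ be the abelian group generated by the $\rho^{(i-1)}(\cG_K)$-conjugates of $x_i$. Let $\Sigma$ consist of $S\cup T$ and the primes where $\rho^{(i-1)}$ ramifies.

Suppose that $i$ is the last element of a block $u$, with word $(v;\gamma_1,\dots,\gamma_b;a)$. By (b), $N$ contains the commutator of $x_i$ with the class $\ol a\in M_\Delta\subset\ol E$, which is $(x_i-1)\ol a$. Again by (b), $N\cap M^\circ$ is stable under $x_1,\dots,x_{i-1}$. So it contains
\[
(x_{i-b+1}-1)\cdots(x_i-1)\ol a=w_ut^u.
\]
As $Nv\equiv1\pmod Q$, there is a homomorphism $y_v:\cG_v\to N\cap M^\circ$ with $y_v(\tau_v)=w_ut^u$. It is a cocycle by (d). At all other primes of $\Sigma$ we prescribe the zero class. If $i$ is not the last element of a block, we prescribe zero on all of $\Sigma$.

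Since $x_i$ commutes with $j$, Lemma \ref{lem:two} provides a cocycle $\xi$, and we put $\rho^{(i)}=\xi\rho^{(i-1)}$. Then (a) holds. We have $\rho^{(i)}(\ker\rho^{(i-1)})=N$, which gives (b). Properties (c) and (d) hold up to conjugation by $N$, and we remove this by conjugating the embeddings by elements of $\ker\rho^{(i-1)}$.

\medskip\noindent\emph{Step 3. Lifting to $\wtil E$.}
We lift $\rho^{(n)}$ to $M^\circ\rtimes\wtil G$ and then to $\wtil E$, applying Lemma \ref{lem:lift} to one chief factor at a time. At $v\in S$, the local lifts are conjugates of the images of $\rho_v:\cG_v\to E\subset\wtil E$.

The kernel of $M^\circ\rtimes\wtil G\to E^\circ$ commutes with $j$ and with $M^\circ$. So in the first stage we can keep the homomorphisms $\cG_v\to M^\circ$ for $v\in T$ unchanged. In the second stage the kernel is $\wtil Z$. The restriction to $\cG_v$ for $v\in T$ then always takes values in a quotient of $\wtil M$, and it has a local lift because $\cG_v^{\rm ab}/Q$ is free over $\Z/Q\Z$.

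We obtain $\wtil\rho:\cG_K\to\wtil E$ that lifts $\ol\rho$, is Scholz outside $S\cup T$, is conjugate to $\rho_v$ at $v\in S$, and maps $\cG_v$ into $\wtil M$ for $v\in T$.

\medskip\noindent\emph{Step 4. Specialization.}
Write $(\wtil\rho(\tau_v))_{v\in T}=\sum_ua_ut^u$. By (d), modulo $B_{\#u+1}$ the coefficient $a_u$ is $w_u$ if $u$ is a block, and zero otherwise. By Proposition \ref{prop:zero}, this function vanishes at some $t\in\{0,1\}^n$. Let $\rho$ be $\wtil\rho$ followed by evaluation at $t$. Then $\rho$ is unramified at $T$, so it satisfies (i) and (ii). \qed

\section{Realizability over a fixed base field}\label{sec:fixed}

We keep $G$, $\Delta$ and $L_0/K$ as in \S\ref{ss:setting}, and we assume (H).

\subsection{Local data}

Although our interest is in class groups, \S\ref{sec:main} also requires certain ray class groups.

\begin{defn}
\emph{Local data} consist of a finite set $S$ containing the primes whose ramification index in $L_0/K$ is divisible by $p$ and, for each $v\in S$,
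\begin{itemize}
\item a lift $\phi_v:\cG_v\to G$ of $\ol\phi|_{\cG_v}$, and
\item an open subgroup $H_v$ of $\cI_v\cap\ker\phi_v$ that is normal in $\cG_v$.
\end{itemize}
The data are \emph{standard} if $H_v=\cI_v\cap\ker\phi_v$ for all $v\in S$. We put $W=\bigoplus_{v\in S}W(\cG_v/H_v)$, with its cocycles $\partial_v:\cG_v\to W$.

A \emph{solution} is a surjective lift $\phi:\cG_K\to G$, cutting out a field $L$, such that $\phi|_{\cG_v}$ is $\Delta$-conjugate to $\phi_v$ for $v\in S$, and $L/L_0$ ramifies only above $S$ and auxiliary primes.
\end{defn}

For a solution, we conjugate the embeddings $\cG_v\subset\cG_K$ by elements of $\cG_{L_0}$ so that $\phi|_{\cG_v}=\phi_v$. The field $L$ is CM, since $j$ is the only involution in $j\Delta$. Every surjective lift is a solution for some standard data.

For $F\in\{L_0,L\}$, consider the maximal abelian $p$-extension of $F$ that is unramified outside $S$ and is fixed by all $\cG_K$-conjugates of the $H_v$. Let $X(F)$ be the minus part of its Galois group. This group is finite. For standard data, $X(L)=\pCl_L^-$, while $X(L_0)$ is a genus group that depends only on $L_0$ and the data.

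Let $A$ be a finite $\Zp[\Gal(F/K)]$-module on which $j$ acts by $-1$. Then $H^i(\Gal(F/K),A)=0$ for all $i$, so $H^1(K,A)=\Hom_{\cG_K}(\cG_F,A)$. In particular, the projection $\cG_F\to X(F)$ extends to a cocycle $\xi_F$ on $\cG_K$, unique up to coboundaries. Moreover, $\xi_F$ identifies the equivariant homomorphisms $X(F)\to A$ with
\begin{equation}\label{eq:univ}
\{\xi\in H^1(K,A) : \xi(H_v)=0\ (v\in S),\ \ \xi(\cI_v\cap\cG_F)=0\ (v\notin S)\}.
\end{equation}
If $A$ is an $\ol R$-module, then \eqref{eq:aux} shows that this set is the same for $F=L$ and $F=L_0$. Therefore
\begin{equation}\label{eq:descent}
X(L)_\Delta=X(L_0),
\end{equation}
and the class of $\xi_L$ maps to that of $\xi_{L_0}$.

Let $J\subset W_\Delta$ be the submodule generated by the groups $\partial_v(\cI_v\cap\cG_{L_0})$. Since $\mu_p\not\subset F$, we have $(\mathcal O_F^\times\otimes\Zp)^-=0$. So class field theory and \eqref{eq:crowell}, applied over $\ol R$, give an exact sequence
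\begin{equation}\label{eq:J}
0\to J\to X(L_0)\to\pCl_{L_0}^-\to0,
\end{equation}
whose first map is induced by $\xi_{L_0}$.

\subsection{The criterion}

\begin{thm}\label{thm:fixed}
Fix local data. For a finite $R$-module $M$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a solution $L$ with $X(L)\simeq M$.
\item[(b)] There are a homomorphism $\iota:W\to M$ and an $\ol R$-isomorphism $M_\Delta\simeq X(L_0)$ such that
\begin{itemize}
\item[(i)] $H_1(\Delta,W)\to H_1(\Delta,M)$ is surjective, and
\item[(ii)] for $v\in S$, the cocycles $\iota\partial_v$ and $\xi_{L_0}$ give the same class in $H^1(K_v,M_\Delta)$.
\end{itemize}
\end{itemize}
Given (b), we can arrange in (a) that $\xi_L|_{\cG_v}$ corresponds to $\iota\partial_v$ up to a coboundary for all $v\in S$.
\end{thm}

\begin{proof}
(b) $\Rightarrow$ (a).
We apply Theorem \ref{thm:emb} to the surjection $\ol\rho=(\xi_{L_0},\ol\phi)$ onto $M_\Delta\rtimes\ol G$. For $v\in S$, condition (ii) lets us modify $\iota\partial_v$ by a coboundary so that, together with $\phi_v$, it defines a lift $\rho_v$ of $\ol\rho|_{\cG_v}$.

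We also need local lifts at those $v\notin S$ that are $p$-adic or ramified in $L_0$. There $\ol\rho$ factors through $\cG_v/(\cI_v\cap\cG_{L_0})$. This group has Sylow $p$-subgroup $\Zp$, hence $\cd_p=1$. So we can choose $\rho_v$ that factors through it too.

Let $\rho=(\xi,\phi)$ be the resulting homomorphism. Then $\phi$ is a solution, and we can choose the embeddings so that $\xi|_{\cG_v}$ is cohomologous to $\iota\partial_v$ for $v\in S$. By \eqref{eq:aux}, the class of $\xi$ lies in \eqref{eq:univ}. It therefore defines $f:X(L)\to M$. As $\rho$ lifts $\ol\rho$, \eqref{eq:descent} shows that $f$ is bijective on $\Delta$-coinvariants. By Nakayama's lemma, $f$ is surjective.

Consequently we can modify $\xi_L|_{\cG_v}$ by a coboundary so that it lifts $\iota\partial_v$. This means that $\iota$ factors through $f$. By (i), the first map in the exact sequence
\[
H_1(\Delta,X(L))\to H_1(\Delta,M)\to(\ker f)_\Delta\to X(L)_\Delta\overset{\simeq}{\to}M_\Delta
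\]
is surjective. Hence $(\ker f)_\Delta=0$, and $f$ is an isomorphism.

(a) $\Rightarrow$ (b).
Take $M=X(L)$, and define $\iota$ by the restrictions of $\xi_L$. Then (ii) follows from \eqref{eq:descent}.

For (i), we enlarge $S$ by the $p$-adic and the ramified primes, with the standard data given by $\phi$. This does not change $X(L)$. It adds only projective summands to $W$, because $Z^1(\cG_v/H_v,-)$ is exact for each new $v$: either $\cd_p(\cG_v/H_v)=1$, or \eqref{eq:aux} applies.

Let $\cX(F)$ be the minus part of the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $S$. Put $V=\bigoplus_{v\in S}W(\cG_v)$ and $U=\ker(V\to W)$. By \eqref{eq:crowell}, $U$ lies in the minus part of the $p$-completed semilocal units of $L$. These inject into $\cX(L)$, and likewise for $L_0$. We obtain a map of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&U&\to&V&\to&W&\to&0\\
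&&\|&&\downarrow&&\downarrow\\
0&\to&U&\to&\cX(L)&\to&X(L)&\to&0.
\end{array}
\]
The image of $U$ in $V_\Delta$ lies in the semilocal units of $L_0$, so it injects into the quotient $\cX(L_0)$ of $\cX(L)_\Delta$. Thus $U_\Delta\to V_\Delta$ and $U_\Delta\to\cX(L)_\Delta$ have the same kernel. Now (i) follows from the long exact sequences, provided $H_1(\Delta,\cX(L))=0$.

To see this, let $\cG_{L_0,S}$ be the Galois group of the maximal extension of $L_0$ unramified outside $S$. Since $j$ acts trivially on $H_*(\Delta,\Zp)$, the Hochschild--Serre spectral sequence shows that $H_1(\Delta,\cX(L))$ is a quotient of $H_2(\cG_{L_0,S},\Zp)^-$. The group $H_2(\cG_{L_0,S},\Zp)$ is the Leopoldt kernel in $\mathcal O_{L_0}^\times\otimes\Zp$ \cite[\S X.3]{NSW}, so its minus part is zero.
\end{proof}

\subsection{First applications}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
Apply Theorem \ref{thm:fixed} with $L_0=k$, $G=\Gamma\times\{1,j\}$, $\Delta=\Gamma$ and $S=\emptyset$. This gives one solution. Given finitely many solutions, choose a prime $v$ that splits completely in all of them. Take instead the standard data with $S=\{v\}$ and $\phi_v$ unramified and nontrivial. Then $X(k)$ is unchanged and $W$ is free, so (b) still holds, and we get a new solution.
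\end{proof}

Let $L=kL^+$, where $k$ is imaginary quadratic with class number prime to $p$, $k\not\subset\Q(\mu_p)$, and $L^+/\Q$ is cyclic of degree $p^r>1$. Suppose that exactly one prime ramified in $L^+$ splits in $k$, and that it is totally ramified in $L^+$. By \cite[Theorem 1.1]{GK2}, $\ord_p(\#\pCl_L^-)$ is a positive multiple of $r$ or is larger than $pr$.

\begin{cor}\label{cor:sharp}
For each such $k$ and $r$, all these values occur.
\end{cor}

\begin{proof}
Let $\Delta=\langle\gamma\rangle$ have order $p^r$ and norm element $\nu$. Take standard data with $S=\{v\}$, where $v\equiv1\pmod{p^r}$ splits in $k$ and $\phi_v(\tau_v)=\gamma$. By \eqref{eq:J}, $X(k)$ is cyclic of order $p^r$, generated by $\xi_k(\tau_v)$. Given $u\in\Zp[\Delta]$, choose $\sigma_v$ with $\xi_k(\sigma_v)=u\,\xi_k(\tau_v)$, and complete the definition of $\phi_v$ by $\phi_v(\sigma_v)=1$. Put
\[
M=W/R(\partial_v\sigma_v-u\,\partial_v\tau_v)\simeq R/(\nu,(\gamma-1)u).
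\]
If $M$ is finite, the cyclic kernel of $W\to M$ has the same rank as $R$, so it is free and (b) holds. Then $\ord_p(\#M)$ is the sum over $1\le i\le r$ of the normalized valuations of $(\gamma-1)u$ in $\Zp[\mu_{p^i}]$. For $a\ge1$, the choice $u=(\gamma-1)^{a-1}$ gives $ar$, and the choice $u=1+\gamma+\dots+\gamma^{p-1}+(\gamma-1)^{p-1+a}$ gives $pr+a$.
\end{proof}

\section{Realizable modules for $p$-groups and dihedral groups}\label{sec:main}

Now let $\Gamma$ be as in Theorem \ref{thm:main}, let $\Delta$ be its Sylow $p$-subgroup, and put $G=\Gamma\times\{1,j\}$. Then $\ol G$ is $\{1,j\}$ or a Klein four-group. Admissibility will give condition (i) of Theorem \ref{thm:fixed}. We obtain condition (ii) by a base change.

\subsection{Construction of local data}

\begin{prop}\label{prop:seed}
Let $M$ be admissible. Then there are a CM extension $L_0/K$ with group $\ol G$ and standard local data such that
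\[
L_0\cap K(\mu_p)=K,\qquad \pCl_{L_0}^-=0,\qquad \Omega M\sim\Omega W.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:W}, it suffices to realize the modules $A_{I_i,\varphi_i}$ of Definition \ref{defn:adm} by lifts $\phi_v$ at distinct primes. We may assume $j\notin D_i$ and $p\mid\#I_i$. In both cases below $p$ is unramified in $L_0/\Q$, so $L_0\cap K(\mu_p)=K$.

Suppose that $\Gamma$ is a $p$-group, so that $D_i\subset\Gamma$. The prime $p$ splits in $k=\Q(\sqrt{1-p})$. Counting reduced quadratic forms bounds the class number of $k$ by $x(x+1)/2<p$, where $x=\sqrt{4(p-1)/3}$. For large $a$, apply Theorem \ref{thm:fixed} to $k/\Q$, the group $(\Z/p^a\Z)^2\times\{1,j\}$ and the zero module, prescribing at $p$ an unramified lift with image of order $p^a$. We obtain $L_0=kK$ with $\pCl_{L_0}^-=0$, where $K$ has $p^a$ primes above $p$. Each is unramified of degree $p^a$ and splits in $L_0$.

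For such a prime $v$, the maximal pro-$p$ quotient of $\cG_v$ is free of rank $p^a+1$ \cite[(7.5.11)]{NSW}. It has a basis consisting of a Frobenius lift and $p^a$ inertia elements. Send the former to a lift of $\varphi_i$, and the latter to generators of $I_i$.

Suppose that $\Gamma$ is dihedral. Take $K=\Q$ and $L_0=\Q(\mu_8)$, which has class number one. If $D_i\subset\Delta$, choose $v\equiv1\pmod{8\#\Delta}$, and send $\tau_v$ to a generator of $I_i$ and $\sigma_v$ to a lift of $\varphi_i$. Otherwise $D_i=P\rtimes\langle h\rangle$, where $P=D_i\cap\Delta$ and the involution $h$ acts by inversion. Then $I_i$ is $P$ or $D_i$, and in both cases $A_{I_i,\varphi_i}\simeq R\otimes_{\Zp[D_i]}\Z/(\#P)$, with trivial action on the last factor. Choose $v\equiv-1\pmod{\#\Delta}$ whose Frobenius in $\ol G$ is the image of $h$. Send $\tau_v$ to a generator of $P$ and $\sigma_v$ to $h$.
\end{proof}

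\subsection{Construction of the base field}

Keep the extension $L_0/K$ and the data of Proposition \ref{prop:seed}. We show that after a base change the genus group and its local cocycles can be made arbitrary, subject only to \eqref{eq:J}. The new ideal classes come from genus theory, as in \cite{Ya}.

\begin{prop}\label{prop:base}
Let $Y$ be a finite $\ol R$-module, and let $\alpha:W_\Delta\to Y$ be a homomorphism that is injective on $J$. Then there are a cyclic $p$-extension $K'/K$ in which $S$ splits completely, and a prime $v'$ of $K'$ above each $v\in S$, with the following property. Put $L_0'=L_0K'$, and transport the local data to the primes $v'$. Then there is an isomorphism $X(L_0')\simeq Y$ that takes the class of $\xi_{L_0'}|_{\cG_{v'}}$ to that of $\alpha\partial_v$ for all $v\in S$.
\end{prop}

\begin{proof}
Regard $J$ as a submodule of $Y$ via $\alpha$. Write $C=Y/J=\bigoplus_{l=1}^sC_l$, where $C_l$ is cyclic and $\ol G$ acts on it through a character with $j\mapsto-1$. Let $h_l$ generate the kernel of this character, which has index $2$ in $\ol G$.

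Let $Q>1$ be a power of $p$ that kills $Y$, and let $\Theta=\langle\theta\rangle$ be cyclic of order $Q$. We will apply Theorem \ref{thm:fixed} to the group $\Theta\times\ol G$, the ring $R'=\ol R[\Theta]$, and the module
\[
M'=\{f:\Theta\to Y\mid f\text{ is constant modulo }J\},
\]
on which $\Theta$ acts by translation. There is an exact sequence
\[
0\to J[\Theta]\to M'\to C\to0,
\]
and $J[\Theta]$ has projective dimension at most one. The surjection
\[
\pi:M'\to J\oplus C,\qquad f\mapsto\Big(\sum_{\gamma\in\Theta}f(\gamma),\ f\bmod J\Big)
\]
is $\Theta$-invariant. Since $\#M'_\Theta\le\#J\cdot\#C$, it identifies $M'_\Theta$ with $J\oplus C$.

\medskip\noindent\emph{Step 1. Local cocycles for the new primes.}
Let $\cD_l=\Z/(\#C_l)\times\hat\Z$, with generators $\tau$ and $\sigma$ of the two factors. Map it to $\Theta\times\ol G$ by
\[
\tau\mapsto(\theta^{Q/\#C_l},1),\qquad\sigma\mapsto(\theta,h_l).
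\]
By \eqref{eq:crowell}, $W_l=W(\cD_l)$ is an $R'$-lattice of the same rank as $R'$. A cocycle vanishing at $\sigma$ is given by its value at $\tau$, which can be any element fixed by $\Theta\times\langle h_l\rangle$ and killed by $\#C_l$. Hence $W_l/R'\partial\sigma\simeq C_l$. Comparing ranks, we see that $R'\partial\sigma$ is free.

By Lemma \ref{lem:approx}(1), the map $W_l\to C_l$ lifts to $\iota_l:W_l\to M'$. Both $\bigoplus_lW_l\to C$ and $M'\to C$ are surjective with cohomologically trivial kernel. So
\begin{equation}\label{eq:H1}
\bigoplus_lH_1(\Theta,W_l)\overset{\simeq}{\to}H_1(\Theta,M').
\end{equation}
Put $x_l=\pi\iota_l(\partial\tau)$ and $y_l=\pi\iota_l(\partial\sigma)$. Then $y_l\in J$. The element $x_l$ is fixed by $h_l$, is killed by $\#C_l$, and projects to a generator of $C_l$. Thus $J\oplus C=J\oplus\bigoplus_l\langle x_l\rangle$ as $\ol R$-modules.

\medskip\noindent\emph{Step 2. The new primes.}
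By \eqref{eq:J} we have $X(L_0)=J$. Put $\xi_0=\xi_{L_0}$. Let $\Sigma$ consist of $S$, the $p$-adic primes and the primes ramified in $L_0$. We choose distinct primes $z_l\notin\Sigma$ and cocycles $\xi_l:\cG_K\to\langle x_l\rangle$ successively, so that the following hold.
\begin{itemize}
\item $Nz_l\equiv1\pmod Q$ and $\ol\phi(\sigma_{z_l})=h_l$.
\item $\xi_0(\sigma_{z_l})=y_l$, and $\xi_i(\sigma_{z_l})=0$ for $0<i<l$.
\item $\xi_l$ is unramified outside $\Sigma\cup\{z_l\}$, and $\xi_l(\tau_{z_l})=x_l$.
\item At $v\in S$, the class of $\xi_l$ corresponds under $\langle x_l\rangle\simeq C_l$ to the $l$-th component of $\alpha\partial_v\bmod J$. It is zero on $\Sigma\setminus S$ and at $z_1,\dots,z_{l-1}$.
\end{itemize}
Lemma \ref{lem:one} provides these, once we find $g\in\cG_K$ that fixes $\mu_Q$ and has the values required of $\sigma_{z_l}$. Since $L_0\cap K(\mu_Q)=K$, we only need $(\xi_0,\dots,\xi_{l-1})$ to be surjective on $\cG_{L_0(\mu_Q)}$. It is surjective on $\cG_{L_0}$, as one sees on inertia groups. So the cokernel of its restriction is a quotient of $\Gal(L_0(\mu_Q)/L_0)$. There $j$ acts both trivially and by $-1$, so the cokernel is zero.

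Multiplying $\sigma_{z_l}$ by a power of $\tau_{z_l}$, we may assume $\xi_l(\sigma_{z_l})=0$. Identify $\cD_l$ with a quotient of $\cG_{z_l}$ by means of these two elements. Then $\xi=\xi_0+\dots+\xi_s$ restricts on $\cG_{z_l}$ to $\pi\iota_l\partial$, up to a coboundary.

\medskip\noindent\emph{Step 3. Application of the criterion.}
Define local data for $\Theta\times\ol G$ on $S\cup\{z_1,\dots,z_s\}$. At $z_l$, take the standard data given by $\cD_l$. At $v\in S$, take the lift $(1,\ol\phi|_{\cG_v})$ and the original group $H_v$. Write $X'$ for the associated groups. By \eqref{eq:univ}, $\xi$ defines a surjection $X'(L_0)\to J\oplus C=M'_\Theta$. By \eqref{eq:J} for the new data, both sides have the same order, so this is an isomorphism.

The $J$-components of the cocycles $\xi|_{\cG_v}$ for $v\in S$ define a homomorphism $\beta:W_\Delta\to J$. It is the identity on $J$, because $\xi_1,\dots,\xi_s$ vanish on $\cI_v\cap\cG_{L_0}$. Define $\iota_0:W_\Delta\to M'$ by
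\[
\iota_0(w)(1)=\alpha(w),\qquad \iota_0(w)(\gamma)=\alpha(w)-\beta(w)\quad(1\ne\gamma\in\Theta),
\]
and extend it to $\Zp[\Theta]\otimes W_\Delta$, which is the contribution of $S$ for the new data. As $Q$ kills $Y$, we have $\pi\iota_0=(\beta,\alpha\bmod J)$. So $\pi\iota_0\partial_v$ is cohomologous to $\xi|_{\cG_v}$.

Together with \eqref{eq:H1} and Step 2, this shows that $(\iota_0,\iota_1,\dots,\iota_s)$ satisfies Theorem \ref{thm:fixed}(b). We obtain a $\Theta$-extension $K'/K$ in which $S$ splits, and an isomorphism $X'(L_0')\simeq M'$ matching the local classes.

\medskip\noindent\emph{Step 4. Passing to $K'$.}
Let $v'$ be the prime determined by $\cG_v\subset\cG_{K'}$. The inertia groups above the primes $v'$ generate $\iota_0(J)$, the group of $J$-valued functions supported at $1$. The group $X(L_0')$ is the quotient of $X'(L_0')$ by the inertia groups at the other primes above $S$. Hence it is
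\[
M'\Big/\sum_{1\ne\gamma\in\Theta}\gamma\,\iota_0(J).
\]
Evaluation at $1$ identifies this with $Y$, and it takes $\iota_0\partial_v$ to $\alpha\partial_v$.
\end{proof}

\subsection{Construction of CM extensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove (a) $\Rightarrow$ (b). Choose $L_0/K$ and standard data by Proposition \ref{prop:seed}, and then $\iota:W\to M$ by Lemma \ref{lem:approx}(2). The induced map $\alpha:W_\Delta\to M_\Delta$ is injective on the finite module $J$. Apply Proposition \ref{prop:base} with $Y=M_\Delta$. The extension $L_0'/K'$ satisfies (H), since $L_0'$ is good. Over $K'$, the map $\iota$ satisfies both conditions of Theorem \ref{thm:fixed}(b). We obtain a CM extension $L/K'$ with group $G$ such that $\mu_p\not\subset L$ and $\pCl_L^-=X(L)\simeq M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $M$ is cohomologically trivial, then $\Omega M$ is projective, which gives (1).

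In (2) and (3), the non-projective indecomposable lattices are the lattices of rank one and their first syzygies \cite[Theorem 4.1]{GK3}. So a lattice is determined up to $\sim$ by two consecutive Tate cohomology groups of $C_p$, viewed as $\Gamma/C_p$-modules.

The direct sums $A$ of modules $A_{I,\varphi}$ with $j\notin D$ and $p\mid\#I$ are exactly the finite $\F_p[\Gamma/C_p]$-modules; see the proof of Proposition \ref{prop:seed}. For these, $\hat H^{-1}(C_p,A)=\hat H^0(C_p,A)=A$. Hence $\Omega M\sim\Omega^2A$ if and only if both $\hat H^0(C_p,M)$ and $H^1(C_p,M)$ are isomorphic to $A$. This proves (3). It also proves (2), since the Herbrand quotient of a finite module is $1$.
\end{proof}

\appendix

\section{Zeros of polynomial maps}

We prove the combinatorial statement used for Theorem \ref{thm:emb}. Let $B_1\supset B_2\supset\cdots$ be finite abelian groups with $B_b=0$ for large $b$.

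\begin{prop}\label{prop:zero}
There is an integer $m$, depending only on these groups, with the following property. Let disjoint nonempty subsets of $\{1,\dots,n\}$, called blocks, be given, with an element $w_u\in B_{\#u}$ for each block $u$. Put $w_u=0$ for all other subsets $u$. Suppose that each $B_b$ is generated by elements that occur as $w_u$ for at least $m$ blocks of size $b$. Then every function
\[
f(t)=\sum_ua_ut^u\qquad\text{with}\quad a_u\in w_u+B_{\#u+1}
\]
has a zero in $\{0,1\}^n$.
\end{prop}

\begin{proof}
Let $\mathbb E$ denote the average. By orthogonality of characters, it suffices to show that $|\mathbb E\,\psi(f(t))|<1/\#B_1$ for each nontrivial character $\psi:B_1\to\mathbb C^\times$.

Let $b$ be maximal with $\psi(B_b)\ne1$. There are blocks $u_1,\dots,u_m$ of size $b$ with a common value $w$ such that $\zeta=\psi(w)\ne1$. Fix the variables outside these blocks, and call the variables in $u_l$ by the names $t_{1l},\dots,t_{bl}$. Then
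\[
\psi(f(t))=\zeta^{\sum_lt_{1l}\cdots t_{bl}}\,\psi(f_0(t)),
\]
where $f_0$ has degree less than $b$. Each monomial of $f_0$ is independent of one of the $b$ vectors $(t_{kl})_{1\le l\le m}$.

Applying the Cauchy--Schwarz inequality once for each vector therefore eliminates $f_0$. This is the box norm inequality of \cite{Go}, and it gives
\[
|\mathbb E\,\psi(f(t))|^{2^b}\le\mathbb E_{t,t'}\,\zeta^{\sum_l\prod_k(t_{kl}-t'_{kl})}
=\big(1-2^{-b}(1-\operatorname{Re}\zeta)\big)^m.
\]
For the equality, note that the $m$ products are independent, and that each takes the values $1$ and $-1$ with probability $2^{-b-1}$ apiece and is zero otherwise. The right hand side does not depend on the fixed variables. It tends to $0$ as $m\to\infty$, and there are only finitely many possibilities for $(b,\zeta)$.
\end{proof}

\end{document}
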